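# COUNTING NILPOTENT GALOIS EXTENSIONS UNIFORMLY IN THE GROUP

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Klüners and Malle determined the growth exponent of the number of Galois extensions of a number field with a fixed nilpotent group $G$ and discriminant of norm at most $x$. We prove their bounds for all $x$, with constants that are explicit in $G$. The predicted exponent is then attained uniformly over all nilpotent groups once $\log x\gg |G|^2$, and no smaller power of $|G|$ suffices. The main step is an unconditional construction of nilpotent fields of small discriminant. For example, every $2$-group of order $n$ is the Galois group of a field $K/\mathbb Q$ with $\log|d_K|\ll n(\log n)^4$.

## 1. INTRODUCTION

We study the number of Galois extensions with a given group when the group may grow with the discriminant. Let $k$ be a number field, $S$ a finite set of prime ideals of $k$, and $G$ a group of order $n>1$. Put

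$$Z(k,S,G;x):=|\{K/k \text{ Galois}\mid \mathrm{Gal}(K/k)\cong G,\ K/k\text{ unramified in }S,\ \mathcal N(d_{K/k})\le x\}|.$$

If $\ell$ is the smallest prime divisor of $n$, then Malle's conjecture [14] predicts the growth exponent

$$a(G):=\frac{\ell}{(\ell-1)n}.$$

**Theorem 1.1.** (Klüners and Malle [9], Thm. 6.3) *If $G$ is nilpotent and $\epsilon>0$, there are positive constants such that*
$$c_1(k,S,G)\,x^{a(G)}\le Z(k,S,G;x)<c_2(k,G,\epsilon)\,x^{a(G)+\epsilon}$$
*for all sufficiently large $x$.*

The lower bound starts from one extension supplied by Šafarevič's theorem. It therefore gives no estimate for $c_1$, or for the point from which the bound holds.

Our main result, Theorem 7.2, makes both bounds uniform in $G$. Let $\lambda(G)$ be the largest prime whose Sylow subgroup in $G$ is non-abelian, with $\lambda(G):=0$ for abelian $G$. Thus $\lambda(G)\le n^{1/3}$. Put

$$\Lambda(G):=(\log n)^4+\lambda(G)(\log n)^2 .$$

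We show that for **all** nilpotent $G$ and **all** $x\ge1$,

$$\Big\lfloor \exp\big(-C\Lambda(G)\big)\,x^{a(G)}\Big\rfloor\ \le\ Z(k,S,G;x)\ \le\ \exp\big(C' n^{1/(1+\epsilon)}\big)\,x^{(1+\epsilon)a(G)},$$

where $C=C(k,S)$ and $C'=C'(k,\epsilon)$. In particular

$$x^{(1-\epsilon)a(G)}\le Z(k,S,G;x)\le x^{(1+\epsilon)a(G)}\qquad\text{whenever }\log x\ge C(k,S,\epsilon)\,|G|^2$$

(Corollary 7.3). The exponent $2$ is best possible (Example 8.1).

The work lies in the lower bound. We realize every nilpotent group over $\mathbb Q$ with root discriminant $\exp(O(\Lambda(G)))$ (Theorem 7.1), using neither Šafarevič's theorem nor any unproved hypothesis. For groups with bounded $\lambda(G)$ this is optimal up to the power of $\log n$ in $\Lambda(G)$ (Example 8.2). We do not determine the best power, and we have not been able to remove the factor $\lambda(G)$.

Theorem 1.1 has been sharpened in several ways for fixed $G$. The upper bound was extended to all permutation representations by Alberts [1] and by Klüners and Wang [10]. Bounds with powers of $\log x$ are due to Alberts [2], Klüners [8], and Koymans and Pagano [11]. Asymptotic formulas for various nilpotent groups are proved in [11], [4] and [3]. Lemke Oliver [13] gave upper bounds uniform in an arbitrary group, with exponent $O(n^{-1/2})$. We know of no published lower bound that is uniform over nilpotent groups. For odd $n$, the Scholz–Reichardt construction ([18], Ch. 2) combined with the effective Chebotarev theorem bounds the logarithm of the least root discriminant only by $n^{O(\log n)}$.

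We follow Scholz and Reichardt, but do not apply Chebotarev's theorem to the fields under construction. Instead we choose each new ramified prime so that a fixed supply of small primes stays well distributed. This needs only a large sieve for abelian characters of small fields.

For $2$-groups we also use three ideas from elsewhere. The obstruction to Scholz's method is controlled by a variant of the arithmetic Chern–Simons invariant [5], which plays the role of the fundamental class in the work of Sawin and Wood [17]. Carrying a vanishing obstruction through the induction is in the spirit of Harpaz and Wittenberg [6]. Comparing two symbols whose quotient is governed by a small field is a device familiar from the work of Smith [19].

## 2. Notation and auxiliary results

All number fields lie in $\bar{\mathbb Q}\subset\mathbb C$. We write $\Gamma_F$ for the absolute Galois group of $F$, and $\Gamma:=\Gamma_{\mathbb Q}$. Homomorphisms and cochains are continuous. A character $\chi$ of $\Gamma_F$ has conductor $\mathfrak f_\chi$. We also regard it as a completely multiplicative function on ideals, vanishing at the ramified primes.

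We need two known results on prime ideals.

**Theorem 2.1.** *For each number field $k$ there is a constant $A$ with the following properties.*

(a) *If $N\ge2$ and $z\ge N^A$, then at least $z/(N^A\log z)$ primes $\mathfrak p$ of $k$ satisfy $\mathcal N\mathfrak p\le z$ and $\mathcal N\mathfrak p\equiv1\pmod N$.*

(b) *Let $L/k$ be Galois, and let $D\ge2$ bound the degree and the root discriminant of $L$. If $\log z\ge D^A$, then the number of primes of $k$ of norm at most $z$ with Frobenius class $\mathcal C$ is $|\mathcal C|\,\mathrm{Li}(z)/[L:k]$, with relative error at most $1/\log z$.*

Part (a) is the quantitative form of Linnik's theorem, see [21], Thm. 3.1. Part (b) is the theorem of Lagarias and Odlyzko [12] together with the results of Stark [20]. By the latter, an exceptional zero $\beta$ of $\zeta_L$ comes from a field of degree at most $2$ over $k$, so $1-\beta\gg_k1/D$.

The next lemma is a standard consequence of the Halász–Montgomery method and Linnik's device of taking powers. We include the proof because the dependence on the field matters.

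**Lemma 2.2.** *There is an absolute constant $c_0$ with the following property. Let $F$ be a number field of degree $m$, let $t\ge m$ be an integer, and let $V\ge\max(2,\log Y)$ and $Y\ge(tV)^{c_0}$. Let $|w_{\mathfrak p}|\le1$ for the primes $\mathfrak p$ of $F$. Then at most $(tV)^{c_0t}$ characters $\chi$ of $\Gamma_F$ satisfy*
$$|d_F|\,\mathcal N\mathfrak f_\chi\le Y^t\qquad\text{and}\qquad\Big|\sum_{\mathcal N\mathfrak p\le Y}w_{\mathfrak p}\chi(\mathfrak p)\Big|\ge Y/V .$$

*Proof.* Put $r=8t$ and $T=Y^r$. The $r$th power of the sum is $\sum_{\mathcal N\mathfrak a\le T}b(\mathfrak a)\chi(\mathfrak a)$, where $|b(\mathfrak a)|\le r!$ and $\sum|b(\mathfrak a)|\le(mY)^r$. Hence $\sum|b(\mathfrak a)|^2\le(rm)^rT$.

Let $\chi_1,\dots,\chi_M$ be distinct characters as in the statement. Add the $r$th powers with suitable coefficients of modulus one and apply the Cauchy–Schwarz inequality. This gives
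$$M^2T^2V^{-2r}\le3(rm)^rT\sum_{i,j}|J_{ij}|,\qquad J_{ij}:=\sum_{\mathfrak a}\chi_i(\mathfrak a)\overline{\chi_j(\mathfrak a)}\exp(-\mathcal N\mathfrak a/T).$$
With $\sigma=1+1/\log T$ we have $|J_{ii}|\le T^\sigma\zeta(\sigma)^m\le3T(1+\log T)^m$.

For $i\ne j$ the character $\chi=\chi_i\bar\chi_j$ is non-trivial. Rademacher's bound ([16], Thm. 5) gives
$$|L(\tfrac12+iu,\chi)|\le3^m(|d_F|\mathcal N\mathfrak f_\chi)^{1/2}(2+|u|)^{m/2}\le 3^mY^t(2+|u|)^{m/2}.$$
Removing the Euler factors at $\mathfrak f_{\chi_i}\mathfrak f_{\chi_j}$ costs a factor of at most $Y^{2t}$. Mellin inversion on the line $\mathrm{Re}(s)=\frac12$ therefore yields $|J_{ij}|\le(Cm)^mY^{3t}T^{1/2}=(Cm)^mTY^{-t}$, with $C$ absolute.

Since $m\le t$ and $\log T\le rV$, we obtain $M\le(tV)^{ct}(1+MY^{-t})$ with $c$ absolute. The claim follows with $c_0=c+1$. □

## 3. Solutions to central embedding problems

In this section and the next, $\ell$ is any prime and $n=\ell^s>1$. Put $\ell^*=\ell$ for odd $\ell$, and $\ell^*=4$ for $\ell=2$. For each place $v$ of $\mathbb Q$ fix a decomposition group $\Gamma_v\le\Gamma$, and let $\sigma_\infty$ be complex conjugation. The words "unramified outside $\Sigma$" refer to finite primes only.

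Call a prime $p$ *admissible* if $p\equiv1\pmod{\ell^3n}$. For such $p$ fix $\tau_p\in\Gamma_p$ generating tame inertia. If $\sigma\in\Gamma_p$ is any Frobenius element, the maximal pro-$\ell$ quotient of $\Gamma_p$ has the presentation $\langle\sigma,\tau_p\mid\sigma\tau_p\sigma^{-1}=\tau_p^p\rangle$.

For a non-zero integer $b$ let $\rho_b:\Gamma_{\mathbb Q(\mu_{\ell^*})}\to\mu_{\ell^*}$ be its Kummer character. Conjugation by $\sigma_\infty$ inverts $\rho_b$. An admissible prime $q$ is an $\ell^*$th power in $\mathbb Q_\ell$, so $\rho_q$ is ramified only above $q$.

For admissible $p$, the formula $\kappa_p(b):=\rho_b(\mathrm{Frob}_p)$ defines a Dirichlet character modulo $p$ of order $\ell^*$. We also view it as a character of $\Gamma$, with $\kappa_p(\mathrm{Frob}_q)=\kappa_p(q)$. It is ramified only at $p$ and trivial on $\sigma_\infty$.

**Definition 3.1.** Let $\Sigma$ be a finite set of admissible primes, with a Frobenius element $\sigma_p\in\Gamma_p$ chosen for each $p\in\Sigma$. Let $H$ be a finite group of exponent dividing $n$. A homomorphism $\phi:\Gamma\to H$ is *Scholz* for $\Sigma$ if it is unramified outside $\Sigma$ and $\phi(\sigma_v)=1$ for all $v\in\Sigma\cup\{\infty\}$.

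We consider central extensions

$$(*)\qquad\qquad 1\longrightarrow\mu_\ell\longrightarrow E\longrightarrow H\longrightarrow1 .$$

For a homomorphism $\psi:\Gamma\to E$ and an admissible prime $q$, define the twist $\psi_q:=\psi\cdot\kappa_q^{\ell^*/\ell}$.

**Lemma 3.2.** *Let $\phi:\Gamma\to H$ be Scholz for $\Sigma$.*

(a) *There is a lift $\psi:\Gamma\to E$ of $\phi$ unramified outside $\Sigma$.*

(b) *Let $\psi$ be such a lift and $q\notin\Sigma$ admissible. If $\phi$ is surjective, so is $\psi_q$. If $\phi(\mathrm{Frob}_q)=1$, then $\psi_q$ kills some Frobenius element of $\Gamma_q$.*

*Proof.* (a) Local lifts exist everywhere. At $p\in\Sigma$ send $\sigma_p$ to $1$ and $\tau_p$ to a preimage of $\phi(\tau_p)$. At the other primes take an unramified lift, and at $\infty$ the trivial one. Since $H^2(\Gamma,\mathbb Z/\ell)$ injects into the product of its localizations, a global lift exists. It differs from the local lifts by local characters, almost all unramified. A twist by a Dirichlet character removes these differences on all inertia groups (cf. [18], §2.1).

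(b) The twist $\psi_q$ maps the inertia group at $q$ onto $\mu_\ell$. Both claims follow. □

For odd $\ell$ this is all the algebra we need. **For the rest of this section let $\ell=2$.** Cohomology has coefficients in $\mathbb F_2$, and cochains are normalized. Define $\chi_q:\Gamma\to\mathbb F_2$ by $\kappa_q^2=(-1)^{\chi_q}$.

Let $\phi:\Gamma\to H$ be Scholz for $\Sigma$. For each prime $p$ define $\pi_p:\Gamma_p\to\mathbb Z/4n$ as follows. For $p\in\Sigma$ it sends $\tau_p$ to $1$ and $\sigma_p$ to $0$. For $p\notin\Sigma$ it is unramified and sends Frobenius to $1$. Then $\phi|_{\Gamma_p}$ factors through $\pi_p\bmod n$.

Call a cochain on $\Gamma_p$ *cyclic* if it factors through $\pi_p\bmod 2n$. On $\Gamma_\infty$ only the zero cochain is called cyclic. For $N$ even and $i\geq 2$, the inflation $H^i(\mathbb Z/N)\to H^i(\mathbb Z/2N)$ is zero. This has two consequences:

- the pull-back to $\Gamma_v$ of a $2$- or $3$-cocycle on $H$ is the coboundary of a cyclic cochain;
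- every cyclic $2$-cocycle is a coboundary on $\Gamma_v$.

Let $\omega$ be a $3$-cocycle on $H$. The restriction $H^3(\Gamma)\to H^3(\Gamma_\infty)$ is an isomorphism ([15], (8.6.10)), so $\phi^*\omega=d\xi$ for a $2$-cochain $\xi$ on $\Gamma$. Choose cyclic cochains $\eta_v$ with $d\eta_v=\phi^*\omega|_{\Gamma_v}$, and put

$$\theta_\phi(\omega):=\sum_v\mathrm{inv}_v\big(\xi|_{\Gamma_v}+\eta_v\big)\in\mathbb F_2 .$$

Almost all the local cocycles are inflated from $\hat{\mathbb Z}$, so the sum is finite. It is independent of $\xi$ by the reciprocity law for the Brauer group, and independent of the $\eta_v$ by the second point above. It vanishes if $\omega=d\gamma$, as one sees by taking $\xi$ and the $\eta_v$ to be pull-backs of $\gamma$.

Thus $\theta_\phi$ is a linear form on $H^3(H)$. By construction $\theta_{f\circ\phi}=\theta_\phi\circ f^*$ for homomorphisms $f$ between groups of exponent dividing $n$. Moreover, $\theta_\phi$ does not change if we add to $\Sigma$ a prime $q$ with $\phi(\Gamma_q)=1$, since we may take $\eta_q=0$.

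A $2$-cocycle $\alpha$ on $H$ defines an extension $(*)$. The lifts of $\phi$ to it correspond to the $1$-cochains $h$ on $\Gamma$ with $dh=\phi^*\alpha$. We write $h_\alpha$ for any such cochain whose lift is unramified outside $\Sigma$.

**Lemma 3.3.** *For $y\in H^1(H)$ we have*
$$\theta_\phi(\alpha\cup y)=\sum_{p\in\Sigma}y(\phi(\tau_p))\,h_\alpha(\sigma_p),\qquad\theta_\phi(\mathrm{Sq}^1\alpha)=h_\alpha(\sigma_\infty),$$
*where $\mathrm{Sq}^1$ is the Bockstein map of $0\to\mathbb F_2\to\mathbb Z/4\to\mathbb F_2\to0$.*

*Proof.* Choose cyclic cochains $h_v$ with $dh_v=\phi^*\alpha|_{\Gamma_v}$. Then $g_v:=h_\alpha|_{\Gamma_v}+h_v$ is a character of $\Gamma_v$. It is unramified for primes outside $\Sigma$, and $g_v(\sigma_v)=h_\alpha(\sigma_v)$ for $v\in\Sigma\cup\{\infty\}$.

For the first formula take $\xi=h_\alpha\cup\phi^*y$ and $\eta_v=h_v\cup\phi^*y$. The local terms are $\mathrm{inv}_v(g_v\cup\phi^*y)$, and they vanish outside $\Sigma$. For $p\in\Sigma$ the Hilbert pairing on $H^1(\Gamma_p)\cong\mathbb F_2^2$ is non-degenerate and alternating, because $p\equiv1\pmod 4$. As $\phi^*y$ kills $\sigma_p$, the local term is $y(\phi(\tau_p))g_p(\sigma_p)$.

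For the second formula lift $\alpha,h_\alpha,h_v$ to $\mathbb Z/4$, using the values $0$ and $1$. Write
$$d\tilde\alpha=2\omega,\qquad \phi^*\tilde\alpha-d\tilde h_\alpha=2\xi,\qquad \phi^*\tilde\alpha-d\tilde h_v=2\eta_v .$$
Then $\omega$ represents $\mathrm{Sq}^1\alpha$, the cochains $\xi,\eta_v$ are permitted choices, and $\xi+\eta_v$ represents $\mathrm{Sq}^1g_v=g_v\cup g_v$. This class vanishes at every finite prime, and at $\infty$ it has invariant $g_\infty(\sigma_\infty)$. □

Now fix an extension $(*)$. Choose $u:E\to\mathbb F_2$ with $u(1)=0$ and $u(-g)=u(g)+1$. Then $du$ is inflated from a $2$-cocycle $\beta$ on $H$ representing $(*)$. Let $z$ generate $H^1(\mu_2)$. By the Künneth formula, the pull-back of $\omega\in H^3(E)$ under the multiplication map $E\times\mu_2\to E$ has the form

$$\omega+\omega_2z+\omega_1z^2+\omega_0z^3,\qquad\omega_i\in H^i(E).\tag{1}$$

**Lemma 3.4.** *If $\omega_1=0$ and $\omega_0=0$, then $\omega$ is represented by $u\cup\alpha+\gamma$, where $\alpha$ is a $2$-cocycle on $H$ and $\gamma$ is a $3$-cochain on $H$ with $d\gamma=\beta\cup\alpha$.*

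*Proof.* We use the Hochschild–Serre spectral sequence [7], with $E_2^{ij}=H^i(H)\otimes H^j(\mu_2)$ and $d_2z=[\beta]$. Let $F^i$ be the associated filtration of $H^3(E)$.

The restriction of $\omega$ to $\mu_2$ is $\omega_0z^3=0$, so $\omega\in F^1$. Multiplication is a morphism from the split extension $\mu_2\to E\times\mu_2\to E$ to $(*)$. By naturality, the image of $\omega$ in $E_\infty^{1,2}\subseteq E_2^{1,2}=H^1(H)$ inflates to $\omega_1$. Inflation is injective on $H^1$, so $\omega\in F^2$.

The image of $\omega$ in $E_\infty^{2,1}$ is represented by some $[\alpha]\otimes z$ killed by $d_2$, say $\beta\cup\alpha=d\gamma$. The cocycle $u\cup\alpha+\gamma$ depends on its last two arguments only modulo $\mu_2$, and restricting its first argument to $\mu_2$ gives $z\otimes\alpha$. So it lies in $F^2$ and has the same image as $\omega$. The difference is inflated from $H$ and can be absorbed into $\gamma$. □

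**Definition 3.5.** Let $\phi:\Gamma\to H$ be surjective and unramified outside $\Sigma$, with kernel $R$. Let $X(\phi,\Sigma)$ be the space of homomorphisms $R\to\mathbb F_2$ that are invariant under conjugation by $\Gamma$ and unramified outside $\Sigma$.

A *type* for $(\phi,\Sigma)$ is a pair $(w,\nu)$, where $w$ is a linear form on $X(\phi,\Sigma)$ and $\nu:\Sigma\to\mu_4$ satisfies $\nu(q)^2=(-1)^{w(\chi_q|_R)}$. An admissible prime $p\notin\Sigma$ *has type* $(w,\nu)$ if
$$\mathrm{Frob}_p\in R,\qquad f(\mathrm{Frob}_p)=w(f)\ \text{ for all }f\in X(\phi,\Sigma),\qquad\kappa_p(q)=\nu(q)\ \text{ for all }q\in\Sigma .$$

The compatibility condition on $(w,\nu)$ reflects quadratic reciprocity. Note that $h_\alpha|_R$ lies in $X(\phi,\Sigma)$, and that the transgression $\mathrm{tg}:X(\phi,\Sigma)\to H^2(H)$ maps it to $[\alpha]$.

**Proposition 3.6.** *Let $\phi:\Gamma\to H$ be surjective and Scholz for $\Sigma$, with $\theta_\phi=0$. Let $E$ in $(*)$ have exponent dividing $n$, and let $\phi_0:\Gamma\to E$ be a lift unramified outside $\Sigma$. For primes $q_1,q_2,q_3$ put*
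$$\phi_j:=(\phi_{j-1})_{q_j},\qquad\Sigma_j:=\Sigma\cup\{q_1,\dots,q_j\}.$$
*One can prescribe successively a type of $q_1$ for $(\phi,\Sigma)$, a type of $q_2$ for $(\phi,\Sigma_1)$ and a type of $q_3$ for $(\phi_2,\Sigma_2)$, each depending only on the earlier choices, with the following effect. For any primes of these types and suitable $\sigma_{q_j}$, the lift $\phi_3$ is surjective and Scholz for $\Sigma_3$, and $\theta_{\phi_3}=0$.*

*Proof.* Step 1: We restore the Scholz condition. Put $h=u\circ\phi_0$, which is a choice of $h_\beta$. By Lemma 3.3 we have $h(\sigma_\infty)=0$, so $\phi_0(\sigma_\infty)=1$.

Suppose that $\sum_{p\in I}\chi_p$ vanishes on $R=\ker\phi$ for some $I\subseteq\Sigma$. Then it equals $\phi^*y$ with $y\in H^1(H)$, and $\sum_{p\in I}h(\sigma_p)=\theta_\phi(\beta\cup y)=0$. Hence there is a linear form $w$ on $X(\phi,\Sigma)$ with $w(\chi_p|_R)=h(\sigma_p)$ for all $p\in\Sigma$.

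Let $q_1$ have type $(w,\nu)$, with any compatible $\nu$. Then $\chi_{q_1}(\sigma_p)=h(\sigma_p)$, so $\phi_1(\sigma_p)=1$ for $p\in\Sigma$. By Lemma 3.2(b), $\phi_1$ is surjective and Scholz for $\Sigma_1$, for a suitable $\sigma_{q_1}$. By functoriality $\theta_{\phi_1}$ kills the classes inflated from $H$.

Step 2: We treat the classes of Lemma 3.4. For $\omega=u\cup\alpha+\gamma$, the value $\theta_{\phi_1}(\omega)$ depends only on $[\alpha]$. Indeed, if $\alpha=d\delta$, then $\omega$ differs by $d(u\cup\delta)$ from the inflated cocycle $\beta\cup\delta+\gamma$. So $\theta_{\phi_1}(\omega)=b([\alpha])$ for some linear form $b$ on $H^2(H)$.

Since $\mathrm{tg}(\chi_p|_R)=0$, the pair $(b\circ\mathrm{tg},1)$ is a type for $(\phi,\Sigma_1)$. Let $q=q_2$ have this type. Then $\chi_q$ vanishes on $\Gamma_v$ for $v\in\Sigma_1\cup\{\infty\}$. Thus $\phi_2$ is surjective and Scholz for $\Sigma_2$, for a suitable $\sigma_q$. We have
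$$\phi_2^*\omega=\phi_1^*\omega+\chi_q\cup\phi^*\alpha=\phi_1^*\omega+d(\chi_q\cup h_\alpha),$$
so in passing from $\phi_1$ to $\phi_2$ we may replace $\xi$ by $\xi+\chi_q\cup h_\alpha$. We compare the local terms.

- At $v\in\Sigma_1\cup\{\infty\}$ nothing changes.
- At a prime outside $\Sigma_2$ the local cocycle changes by a cocycle inflated from $\hat{\mathbb Z}$, so its invariant is unchanged.
- Both $\phi_1$ and $\phi_2$ map $\Gamma_q$ into $\mu_2$, on which the cochain $\omega$ vanishes. So we may take $\eta_q=0$ for both. The change is $\mathrm{inv}_q(\chi_q\cup h_\alpha)=h_\alpha(\mathrm{Frob}_q)=b([\alpha])$.

Hence $\theta_{\phi_2}(\omega)=0$.

Step 3: We treat the remaining classes. By Step 2 and Lemma 3.4, $\theta_{\phi_2}(\omega)$ is a linear function of $(\omega_1,\omega_0)$. Every quadratic field has a ramified prime, so a class in $H^1(E)$ is determined by its values on the $\phi_2(\tau_p)$. Therefore there are $b_p,b_0\in\mathbb F_2$ with
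$$\theta_{\phi_2}(\omega)=\sum_{p\in\Sigma_2}b_p\,\omega_1(\phi_2(\tau_p))+b_0\,\omega_0\qquad\text{for all }\omega\in H^3(E).$$

Let $q=q_3$ have type $(0,\nu)$ for $(\phi_2,\Sigma_2)$, where $\nu(p)=(-1)^{b_p}$. Choose $\sigma_q$ with $\kappa_q(\sigma_q)=(-1)^{b_0}$. Then $\Phi=(\phi_2,\kappa_q^2):\Gamma\to E\times\mu_2$ is Scholz for $\Sigma_3$. So is its composite $\phi_3$ with multiplication, and $\phi_3$ is surjective.

We evaluate $\theta_\Phi$ on (1) by Lemma 3.3. For $\omega_2$ we use a cochain $h_{\omega_2}$ belonging to $(\phi_2,\Sigma_2)$. The class $z^2$ defines the extension $\mu_4\to\mu_2$, and for it we use the lift $\kappa_q$. We find
$$\theta_\Phi(\omega_2z)=h_{\omega_2}(\sigma_q)=0,\qquad\theta_\Phi(\omega_1z^2)=\sum_{p\in\Sigma_2}b_p\,\omega_1(\phi_2(\tau_p)),\qquad\theta_\Phi(z^3)=b_0 .$$
Also $\theta_\Phi(\omega)=\theta_{\phi_2}(\omega)$. Adding the four terms of (1) gives $\theta_{\phi_3}(\omega)=0$. □

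## 4. Small auxiliary primes

We now show that all the primes required can be taken small. Fix a finite set $S_0$ of rational primes. Put

$$(t,W):=\begin{cases}(2\ell,\ n)&\text{if }\ell\text{ is odd},\\(30s,\ n^s)&\text{if }\ell=2,\end{cases}\qquad Y:=W^{C_2t},\qquad V:=W^{C_1}\log Y .$$

Let $P$ be the set of admissible primes $p\le Y$ outside $S_0$. We take $C_1$ to be a large absolute constant, and then $C_2$ large in terms of $C_1$ and $|S_0|$. With these choices

$$|P|\ge30\,W^{13}\,Y/V\qquad\text{and}\qquad V^3(tV)^{c_0t}\le Y^{1/2}.\tag{2}$$

The first inequality follows from Theorem 2.1(a), because $\ell^3n\le W^4$. The second follows from $t\le W^5$, which gives $tV\le C_2W^{C_1+11}$. In particular $Y/V>Y^{1/2}$, and the conditions on $V$ and $Y$ in Lemma 2.2 hold.

**Proposition 4.1.** *Let $\ell$ be odd. Every group $G$ of order $n=\ell^s$ is the Galois group of an extension of $\mathbb Q$ unramified outside a set of $s$ primes from $P$.*

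*Proof.* We construct surjective Scholz homomorphisms $\phi:\Gamma\to H$ onto the successive quotients in a chief series of $G$, with $\Sigma\subset P$ and $|H|=\ell^{|\Sigma|}$. For each map $\nu:\Sigma\to\mu_\ell$ define the *cell*
$$P_\nu:=\{p\in P\setminus\Sigma\mid\phi(\mathrm{Frob}_p)=1,\ \kappa_p(q)=\nu(q)\text{ for all }q\in\Sigma\}.$$
We require every cell to have at least $B:=|P|(2\ell^2)^{-|\Sigma|}$ elements. This holds for $H=1$. By (2) we have $B\ge30\ell^2Y/V$. The cells are disjoint, so there are at most $V$ of them.

Let $E$ be the next quotient and $\psi$ a lift as in Lemma 3.2(a). Let $q\in P\setminus\Sigma$. The cell of $(\psi_q,\Sigma\cup\{q\})$ given by $\nu$ and the value $\zeta$ at $q$ has cardinality
$$\frac1{\ell^2}\sum_{r,j\bmod\ell}\zeta^{-r}\sum_{p\in P_\nu\setminus\{q\}}\psi(\mathrm{Frob}_p)^j\,(\kappa_q^j\rho_q^r)(\mathrm{Frob}_p).$$
Call $q$ *bad* if, for some $\nu$ and some $(r,j)\ne(0,0)$, the inner sum has modulus at least $2Y/V$.

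Consider the character $\Xi=\kappa_q^j\rho_q^r$ of $\Gamma_F$, where $F=\mathbb Q(\mu_\ell)$. It is unramified away from $q$. If it were unramified above $q$, so would be its conjugate $\kappa_q^j\rho_q^{-r}$, and hence also $\kappa_q^{2j}$ and $\rho_q^{2r}$. This would force $r=j=0$. So for $(r,j)\neq(0,0)$ the character $\Xi$ determines $q$. Also $|d_F|\mathcal N\mathfrak f_\Xi\le\ell^\ell q^\ell\le Y^t$.

Apply Lemma 2.2 for each $\nu$ and $j$, with the weights $\psi(\mathrm{Frob}_p)^j$ placed at the chosen prime of $F$ above each $p\in P_\nu$. There are at most $V\ell(tV)^{c_0t}\le Y^{1/2}$ bad primes.

We may therefore choose a prime $q$ which is not bad in the cell given by $\nu(p)=\psi(\sigma_p)^{-1}$. By Lemma 3.2(b), $\psi_q$ is surjective and Scholz for $\Sigma\cup\{q\}$. Each of its cells has at least $(B-1)/\ell^2-2Y/V\ge B/(2\ell^2)$ elements. This completes the induction. □

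For $\ell=2$, call $(\phi,\Sigma)$ *$B$-rich* if every type is attained by at least $B$ primes of $P$. The sets of primes of $P$ of a given type are again called cells. Types involve non-abelian fields of large degree. The point of the next proof is that the dependence on the newest prime is described by abelian characters of a field of degree at most $4$.

**Lemma 4.2.** *Let $\ell=2$ and $|E|\le n$ in $(*)$. Let $\phi:\Gamma\to H$ be surjective, with a lift $\psi:\Gamma\to E$ unramified outside $\Sigma\subset P$, where $|\Sigma|\le3s$. Suppose that $(\phi,\Sigma)$ is $B$-rich with $B\ge30nY/V$. Then, for all but at most $Y^{1/2}$ primes $q\in P\setminus\Sigma$, both $(\phi,\Sigma\cup\{q\})$ and $(\psi_q,\Sigma\cup\{q\})$ are $B/(8n)$-rich.*

*Proof.* Step 1: We describe the new types. Let $R=\ker\phi$ and $R_q=\ker\psi_q$. The character $\delta_q:=\psi_q|_R:R\to\mu_2$ is $\Gamma$-invariant, is ramified above $q$, and has kernel $R_q$. An inertia group at $q$ has only one quadratic character, so
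$$X':=X(\phi,\Sigma\cup\{q\})=X(\phi,\Sigma)\oplus\langle\chi_q|_R\rangle .$$

Let $f\in X(\psi_q,\Sigma\cup\{q\})$. The group $R/\ker f$ has order at most $4$. Hence $(-1)^f$ extends to a character $\tilde f:R\to\mu_4$, unramified outside $\Sigma\cup\{q\}$. Fix such an extension, taking $\tilde f=1$ if $f=0$. The only other extension is $\tilde f\delta_q$, so
$$\tilde f^{\,g}=\tilde f\,\delta_q^{\,y(\phi(g))}\quad(g\in\Gamma),\qquad\tilde f^{\,2}=\delta_q^{\,j},$$
with $y\in H^1(H)$ and $j\in\mathbb F_2$. Here $\tilde f^{\,g}$ denotes the conjugate by $g$. The map $f\mapsto(y,j)$ is linear, and its kernel consists of the restrictions of elements of $X'$. Choose a complement $U$ to this kernel. Then $|U|\le2|H|\le n$.

Let $(w,\nu)$ be a type for $(\psi_q,\Sigma\cup\{q\})$. By restriction it induces a type for $(\phi,\Sigma)$, with cell $P_0$. Suppose that $p\in P_0\setminus\{q\}$ satisfies $\kappa_p(q)=\nu(q)$. By quadratic reciprocity, $f'(\mathrm{Frob}_p)=w(f'|_{R_q})$ for all $f'\in X'$. Taking $(-1)^{f'}=\delta_q$ shows that $\mathrm{Frob}_p\in R_q$. So the number of primes of type $(w,\nu)$ is
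$$\frac1{4|U|}\sum_{r\bmod4}\ \sum_{f\in U}\nu(q)^{-r}(-1)^{w(f)}\sum_{p\in P_0\setminus\{q\}}(\tilde f\rho_q^r)(\mathrm{Frob}_p).$$
The same formula with $U=0$ counts the primes of a given type for $(\phi,\Sigma\cup\{q\})$.

Call $q$ *bad* if, for some cell $P_0$ and some $(r,f)\ne(0,0)$, the inner sum has modulus at least $3Y/V$. If $q$ is not bad, every count is at least $(B-1)/(4n)-3Y/V\ge B/(8n)$. It remains to count the bad primes.

Step 2: For $(r,f)\ne(0,0)$, the character $\Theta=\tilde f\rho_q^r$ of $R\cap\Gamma_{\mathbb Q(i)}$ is ramified at some prime above $q$. Suppose not. Then $\Theta^2$ and all $\Theta^g/\Theta$ are unramified above $q$ as well.

If $y\ne0$, choose $g$ fixing $i$ with $y(\phi(g))=1$. This is possible because $\phi$ is unramified at $2$. Then $\Theta^g/\Theta=\delta_q$ is ramified, a contradiction. So $y=0$. Now $g=\sigma_\infty$ gives $\Theta^g/\Theta=\rho_q^{-2r}$, so $r$ is even. Then $\Theta^2=\delta_q^j$ gives $j=0$. Hence $f=0$ and $\Theta=\rho_q^r$, which forces $r=0$.

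Step 3: We count the bad primes. For each bad $q$ choose a witness $(P_0,r,f)$, with its character $y$. Put $H_y=\ker y$ and $\Gamma_y=\phi^{-1}(H_y)$. The character $\tilde f$ is $\Gamma_y$-invariant, so it has a transgression in $H^2(H_y,\mu_4)$, with trivial action on $\mu_4$. This group has order at most $4^{s^2}=W^2$, because $H_y$ has a presentation with at most $s^2$ relations. Sort the bad primes by $P_0$, $y$ and this transgression. There are at most $V$ cells, hence at most $VnW^2\le V^2$ classes.

Fix a class and a member $q_0$ of it, with character $\tilde f_0$. For every other member $q$, the quotient $\tilde f/\tilde f_0$ has trivial transgression. It therefore extends to a character $\xi:\Gamma_y\to\mu_4$. This is unramified outside $\Sigma\cup\{q,q_0\}$, since the inertia groups at all other primes lie in $R$.

Let $F$ be the fixed field of $\Gamma_y\cap\Gamma_{\mathbb Q(i)}$, of degree at most $4$. Put $\Xi=\xi\rho_q^r$ on $\Gamma_F$. By Step 2, $q$ is the only prime outside $\Sigma\cup\{q_0\}$ above which $\Xi$ ramifies. So $\Xi$ determines $q$. Since $\Xi$ is tame,
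$$|d_F|\,\mathcal N\mathfrak f_\Xi\le16\,Y^{6s}\,Y^{4(3s+2)}\le Y^t .$$
The primes $p\in P_0$ split in $F$. Let $\mathfrak p$ be the chosen prime of $F$ above $p$. Up to at most two terms, the inner sum attached to $q$ equals
$$\sum_{p\in P_0\setminus\{q_0\}}\tilde f_0(\mathrm{Frob}_p)\,\Xi(\mathfrak p),$$
and the weights here do not depend on $q$. By Lemma 2.2 the class has at most $1+(tV)^{c_0t}$ members. By (2) there are at most $Y^{1/2}$ bad primes in all. □

**Proposition 4.3.** *Every group $G$ of order $n=2^s$ is the Galois group of an extension of $\mathbb Q$ unramified outside a set of $3s$ primes from $P$.*

*Proof.* Put $B_j=|P|(8n)^{-j}$. For $j\le3s$ we have $(8n)^j\le W^{12}$, so (2) gives $B_j\ge30nY/V>Y^{1/2}$. We climb a chief series of $G$, keeping a surjective Scholz homomorphism $\phi$ such that $\theta_\phi=0$ and $(\phi,\Sigma)$ is $B_{|\Sigma|}$-rich. For $H=1$ and $\Sigma=\emptyset$ there is only one type, so the induction starts.

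For the step, take $\phi_0$ from Lemma 3.2(a) and choose $q_1,q_2,q_3\in P$ of the types prescribed in Proposition 3.6. When choosing $q_j$, avoid the exceptional primes of Lemma 4.2 for $(\phi,\Sigma_{j-1})$ and the lift $\phi_{j-1}$, where $\Sigma_0=\Sigma$. Then $(\phi,\Sigma_j)$ and $(\phi_j,\Sigma_j)$ are $B_{|\Sigma_j|}$-rich. In particular each prescribed type is attained by more than $Y^{1/2}$ primes, so each choice is possible. We continue with $(\phi_3,\Sigma_3)$. □

## 5. Lower bounds

We return to a number field $k$ of degree $m$ and a finite set $S$. In this section implied constants depend only on $k$ and $S$. As in [9], we twist one extension by cyclic characters. These must now be counted uniformly in their order.

**Lemma 5.1.** *Let $\ell$ be a prime and $y\ge1$. There are at least $y\,\ell^{-O(1)}$ characters $\chi:\Gamma_k\to\mu_\ell$, unramified in $S$ and above $\ell$, with $\mathcal N\mathfrak f_\chi\le y$.*

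*Proof.* Let $\mathrm{Sel}\le k^\times/k^{\times\ell}$ consist of the classes of elements generating the $\ell$th power of an ideal. Its order is at most $\ell^m|\mathrm{Cl}(k)|$. The field $L=k(\mu_\ell,\sqrt[\ell]{\mathrm{Sel}})$ is Galois over $k$ and unramified away from $\ell$. Its degree and root discriminant are therefore $\ell^{O(1)}$.

Consider families $\xi=(\xi_{\mathfrak p})$ of characters $(\mathcal O_k/\mathfrak p)^\times\to\mu_\ell$, almost all trivial, indexed by the primes $\mathfrak p\notin S$ with $\mathcal N\mathfrak p\equiv1\pmod\ell$. Let $\mathcal N\xi$ be the norm of the product of the primes with $\xi_{\mathfrak p}\ne1$. Each $\xi_{\mathfrak p}$ is a power of a power residue symbol. So by Kummer theory the character $\prod\xi_{\mathfrak p}$ of $\mathrm{Sel}$ is given by an element $\sigma(\xi)\in\mathrm{Gal}(L/k(\mu_\ell))$.

A unit idele which is an $\ell$th power in the idele class group agrees with an element of $\mathrm{Sel}$ up to local $\ell$th powers. Hence, if $\sigma(\xi)=1$, then $\xi$ extends to an idele class character with values in $\mu_\ell$ and conductor of norm $\mathcal N\xi$. It suffices to count these $\xi$. Let $A'$ be a large constant.

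Suppose first that $\log y\le\ell^{A'}$. We may assume that $y$ exceeds a large fixed power of $\ell$, since otherwise the trivial character suffices. By Theorem 2.1(a), at least $y^{1/2}\ell^{-O(1)}$ of our primes have norm at most $y^{1/2}$. Choose a non-trivial $\xi_{\mathfrak p}$ for each. At least $y^{1/2}\ell^{-O(1)}$ of them share the same $\sigma(\xi_{\mathfrak p})$. The quotients $\xi_{\mathfrak p}/\xi_{\mathfrak p'}$ prove the claim.

Now let $\log y>\ell^{A'}$. Choose $z_0=\exp(\ell^{O(1)})$, larger than all norms from $S$, such that Theorem 2.1(b) applies to $L$ and $k(\mu_\ell)$ from $z_0$ on. We have $1\le(\ell-1)/[k(\mu_\ell):k]\le m$. Partial summation over our primes with $z_0<\mathcal N\mathfrak p\le z$ therefore gives
$$M:=\prod\Big(1+\frac{\ell-1}{\mathcal N\mathfrak p}\Big)\gg\frac{\log z}{\log z_0},\qquad\sum\frac{(\ell-1)\log\mathcal N\mathfrak p}{\mathcal N\mathfrak p}\le C_3\log z,$$
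for a constant $C_3\ge1$. Take $z=y^{1/(6C_3)}$, which exceeds $z_0$ if $A'$ is large.

Give each $\xi$ supported on these primes the weight $1/\mathcal N\xi$. The total weight is $M$, and the weighted mean of $\log\mathcal N\xi$ is at most $\frac16\log y$. So the families with $\mathcal N\xi\le y^{1/3}$ have total weight at least $M/2$.

For each such $\xi$, Theorem 2.1(b) gives $\gg y/(\mathcal N\xi\,[L:k]\log y)$ primes $\mathfrak q$ with $y^{1/3}<\mathcal N\mathfrak q\le y/\mathcal N\xi$ whose Frobenius class contains $\sigma(\xi)^{-1}$. Adjoining a suitable power residue symbol at $\mathfrak q$ gives a family with $\sigma=1$. The resulting families are distinct, and their number is $\gg y/([L:k]\log z_0)$. □

**Proposition 5.2.** *Let $G$ be nilpotent of order $n>1$. Suppose that $k$ has a tame $G$-extension unramified in $S$, and let $Q$ be the norm of the product of its ramified primes. Then $Z(k,S,G;x)\ge\lfloor c\,x^{a(G)}\rfloor$ for all $x\ge1$, with $c=n^{-O(1)}Q^{-2}$.*

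*Proof.* Let $\phi:\Gamma_k\to G$ define the extension, let $\ell$ be the smallest prime divisor of $n$, and embed $\mu_\ell$ in the centre of $G$. Put $a=a(G)$ and $y=x^a/Q^2$. We may assume $y\ge1$.

For $\chi$ as in Lemma 5.1, the homomorphism $\phi\chi$ is tame and unramified in $S$. If it is not surjective, its image is a normal complement to $\mu_\ell$, and then $\chi$ factors through $\phi$. This excludes at most $n$ characters. If $\phi\chi$ and $\phi\chi'$ define the same field, then $\chi/\chi'$ factors through its Galois group. So each field arises at most $n$ times.

At a prime ramified in $\phi$, the discriminant exponent of $\phi\chi$ is less than $n\le2/a$. At the other primes dividing $\mathfrak f_\chi$ it is $n(1-1/\ell)=1/a$. So the discriminant has norm at most $(Q^2y)^{1/a}=x$.

Thus $Z(k,S,G;x)\ge2cx^a-1$ with $c=n^{-O(1)}Q^{-2}$. This is at least $cx^a$ whenever $cx^a\ge1$. □

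## 6. The upper bound

The upper bound comes from the usual count of generators of pro-$p$ Galois groups (cf. [1], [10]), with the dependence on $G$ retained.

**Proposition 6.1.** *For $\sigma>1$ there is a constant $C(k,\sigma)$ such that, for all nilpotent $G$ of order $n>1$ and all $x\ge1$,*
$$Z(k,S,G;x)\le\exp\big(C(k,\sigma)\,n^{1/\sigma}\big)\,x^{\sigma a(G)}.$$

*Proof.* Every ramified prime has discriminant exponent at least $1/a(G)$. So the product $\mathfrak n$ of the ramified primes has norm at most $y=x^{a(G)}$.

Suppose that $\mathfrak n$ has $r$ prime factors, and let $h^+$ be the narrow class number of $k$. By class field theory and Burnside's basis theorem, the Galois group of the maximal pro-$p$ extension of $k$ unramified outside $\mathfrak n\infty$ has at most $r+c$ generators, where $c=m+\log_2h^+$. Since $G$ is the product of its Sylow subgroups, at most $n^{r+c}$ homomorphisms $\Gamma_k\to G$ are unramified outside $\mathfrak n\infty$.

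Summing with the weights $(y/\mathcal N\mathfrak n)^\sigma\ge1$ gives
$$Z(k,S,G;x)\le n^cy^\sigma\prod_{\mathfrak p}\big(1+n\,\mathcal N\mathfrak p^{-\sigma}\big).$$
The logarithm of the product is at most
$$m\int_0^\infty\log(1+nu^{-\sigma})\,du=m\,n^{1/\sigma}\int_0^\infty\log(1+u^{-\sigma})\,du,$$
and the last integral converges. □

## 7. Nilpotent groups

We can now assemble the results. We begin with the quantitative replacement for Šafarevič's theorem.

**Theorem 7.1.** *Let $S_0$ be a finite set of rational primes. Every nilpotent group $G$ of order $n>1$ is the Galois group of a tame extension $K/\mathbb Q$, unramified in $S_0$, whose ramified primes have product at most $\exp(C(S_0)\Lambda(G))$. In particular*
$$\log|d_K|\le C(S_0)\,n\,\Lambda(G).$$

*Proof.* We realize each Sylow subgroup, of order $n_\ell=\ell^s$, and bound the logarithm of the product of its ramified primes.

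- For $\ell=2$, Proposition 4.3 gives $3s\log Y\ll(\log n_2)^4$.
- For odd $\ell$ and a non-abelian Sylow subgroup, Proposition 4.1 gives $s\log Y\ll\ell(\log n_\ell)^2$.
- For odd $\ell$ and an abelian Sylow subgroup, Theorem 2.1(a) gives $s$ primes $p\equiv1\pmod{n_\ell}$ outside $S_0$, of size $n_\ell^{O(1)}$. The subgroup is realized inside the compositum of the fields $\mathbb Q(\mu_p)$. This gives $O((\log n_\ell)^2)$.

All these extensions are tame, and their degrees are coprime. Their compositum has the required properties. □

**Theorem 7.2.** *Let $k$ be a number field, $S$ a finite set of primes of $k$, and $\epsilon>0$. There are constants $C=C(k,S)$ and $C'=C'(k,\epsilon)$ such that*
$$\Big\lfloor \exp\big(-C\Lambda(G)\big)\,x^{a(G)}\Big\rfloor\le Z(k,S,G;x)\le\exp\big(C'|G|^{1/(1+\epsilon)}\big)\,x^{(1+\epsilon)a(G)}$$
*for every finite nilpotent group $G\ne1$ and every $x\ge1$.*

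*Proof.* Let $S_0$ consist of the primes below $S$ and the prime divisors of $d_k$, and take $K$ from Theorem 7.1. The field $K\cap k$ is unramified at all primes, so it equals $\mathbb Q$. Hence $Kk/k$ is a tame $G$-extension unramified in $S$, and the product of its ramified primes has norm at most $\exp(mC(S_0)\Lambda(G))$. Proposition 5.2 gives the lower bound. The upper bound is Proposition 6.1. □

**Corollary 7.3.** *Let $\kappa>1/3$ and $0<\epsilon<1$. There is a constant $C=C(k,S,\kappa,\epsilon)$ such that*
$$x^{(1-\epsilon)a(G)}\le Z(k,S,G;x)\le x^{(\max(1,1/\kappa)+\epsilon)a(G)}$$
*for all nilpotent $G\ne1$ and all $x$ with $\log x\ge C|G|^{1+\kappa}$. If $\lambda(G)$ is bounded, the same holds for every $\kappa>0$, with $C$ depending also on the bound.*

*Proof.* With $n=|G|$ we have $a(G)\log x\ge Cn^\kappa$. In both cases $\Lambda(G)\ll n^\kappa$, which gives the lower bound. For the upper bound use Proposition 6.1 with $\sigma=\max(1,1/\kappa)+\epsilon/2$, so that $n^{1/\sigma}\le n^\kappa$. □

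## 8. Examples

Elementary abelian groups show how far these results can be improved. Let $k=\mathbb Q$, $S=\emptyset$ and $G=(\mathbb Z/2)^s$, so that $n=2^s$ and $a(G)=2/n$. We let $s\to\infty$.

**Example 8.1.** Fix $0<\kappa<1$ and put $r=\lceil n^\kappa\rceil$. Let $y$ be the product of the first $r$ primes congruent to $1$ modulo $4$, and let $x=y^{n/2}$. Then $\log y\sim\kappa r\log n$, so $\log x/n^{1+\kappa}\to\infty$.

The field generated by the square roots of these primes has at least $2^{s(r-s)}$ subfields with group $G$. All of them have discriminant at most $x$. Hence
$$Z(\mathbb Q,\emptyset,G;x)\ge n^{r-s}=x^{(1/\kappa-o(1))a(G)}.$$
So the factor $\max(1,1/\kappa)$ in Corollary 7.3 is sharp. In particular, Malle's exponent does not hold uniformly in any range $\log x\gg|G|^{2-\delta}$ with $\delta>0$.

**Example 8.2.** A $G$-extension of $\mathbb Q$ has at least $s-1$ ramified primes. So $Z(\mathbb Q,\emptyset,G;x)=0$ whenever $x^{a(G)}<(s-1)!$. Thus, even for $2$-groups, $\Lambda(G)$ in Theorems 7.1 and 7.2 cannot be replaced by a function that is $o(\log n\,\log\log n)$.
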